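\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\lift}[1]{\mathbf{b}(#1)}

\begin{document}

\title{Geometric presentations for pure Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margalit and McCammond presented the pure braid group by convex swings
subject to disjointness and lantern relations, and they predicted
similar presentations for all pure Artin groups of finite type.  We
define these generators and relations uniformly and show that they
present the pure Artin group of an irreducible finite Coxeter group
exactly in types $A$, $B$, $D$ and $I_2(m)$.  In all finite types we
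give a positive ``shuffle presentation'' on the squares of the dual
generators, which proves a conjecture of Williams.  It is derived from
a presentation, with one generator for each reflection, of the pure
Artin group of an arbitrary Coxeter group.
\end{abstract}

\maketitle

The swing presentation of Margalit and McCammond
\cite[Theorem~4.10]{MM09} describes the pure braid group by the Dehn
twists about convex curves, with only disjointness and lantern
relations.  At the end of their article they suggest that convex
commutations, factorizations and lantern relations should likewise
present every pure Artin group of finite type.  Presentations of other
kinds are known \cite{Sa87,Co01,DiGom01,Na23}, and the closest work is
on a conjecture of Williams, recorded in \cite[\S1.1]{DSW25}.  It says
that the pure Artin group is presented by the squares of the dual
generators, with all of their reduced words for the full twist set
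equal.  It has been verified in types $A$, $B$, $D$, $F_4$, $H_3$ and
$I_2(m)$; see \cite{DSW25,LW25}.

We settle both questions.  In \S\ref{sec:shuffles} we present the pure
Artin group of any Coxeter group with one generator for each
reflection, and we deduce Williams's conjecture in all finite types
(Theorem~\ref{thm:shuffle} and Corollary~\ref{cor:williams}).  In
\S\ref{sec:swings} we define convex swings and their relations for
every finite reflection group.  In \S\ref{sec:classical} we prove that
the disjointness and lantern relations suffice in types $A$, $B$, $D$
and $I_2(m)$ (Theorem~\ref{thm:classical}).  In
\S\ref{sec:exceptional} we prove that they do not suffice in types
$E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$, even when the convex
factorizations are added (Theorem~\ref{thm:exceptional}).  The last
section compares the two answers.

\section{Shuffles}\label{sec:shuffles}

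In this section $(W,\Sigma)$ is any Coxeter system of finite rank and
$T$ is its set of reflections.  Its Artin group has generators $\bs$
for $s\in\Sigma$, and the \emph{pure Artin group} $P=P(W)$ is the
kernel of the map from the Artin group to $W$.  We write $\lift{w}$
for the positive lift of a reduced word for $w$.  The edge $\{w,ws\}$
of the Cayley graph \emph{crosses} the reflection $wsw^{-1}$, and
$N(w)$ is the set of reflections crossed by a geodesic from $1$ to
$w$.  An edge is \emph{ascending} when it is traversed in the direction
of increasing length.

\begin{defn}[Polygons and reflection orders]
A \emph{polygon} is a coset of a finite subgroup
$\langle s,s'\rangle$ with $s\neq s'$ in $\Sigma$.  It spans a
$2m$-gon in the Cayley graph, with a \emph{bottom} vertex $b$ and a
\emph{top} vertex $e$.  One side from $b$ to $e$ crosses reflections
$r_1,\dots,r_m$, and the other side crosses them in the reverse order.
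Filling in all polygons makes the Cayley graph simply connected.

Fix a total order $\prec$ on $T$ for which each such sequence
$r_1,\dots,r_m$ is monotone.  Dyer's reflection orders \cite{Dy93},
which always exist, have this property.  For finite $W$ one can take
the order in which a reduced word for the longest element $w_0$ crosses
the reflections.
\end{defn}

The generators come from Dyer's signed lifts, also called Mikado braids
\cite{DiGob17}.

\begin{defn}[Signed lifts]
Let $I$ be an initial segment of $\prec$.  Label an ascending edge from
$w$ to $ws$ by $\bs$ if it crosses an element of $I$ and by $\bs^{-1}$
otherwise, and give the descending edge the inverse label.  The two
sides of a polygon then read
\[
a_1\cdots a_k\,a_{k+1}^{-1}\cdots a_m^{-1}\qquad\text{and}\qquad
(a'_1)^{-1}\cdots(a'_{m-k})^{-1}\,a'_{m-k+1}\cdots a'_m,
\]
where $a_1\cdots a_m=a'_1\cdots a'_m$ is a braid relation.  These are
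equal, because clearing inverses gives the braid relation again.  So
the label $w_I$ of a path from $1$ to $w$ depends only on $w$ and $I$.
\end{defn}

\begin{defn}[Generators]
For $t\in T$ let $I=\{r: r\prec t\}$ and $I'=I\cup\{t\}$, and put
$x_t=w_{I'}w_I^{-1}\in P$ for any $w$ with $t\in N(w)$.  The choice of
$w$ does not matter: these $w$ span a connected subgraph, on whose
edges the two labelings agree.  If the ascending edge from $u$ to $us$
crosses $t$, then
\begin{equation}\label{eq:conj}
x_t=u_I\,\bs^2\,u_I^{-1}.
\end{equation}
For a finite set $X\subset T$, let $x_X$ be the product of the $x_t$,
$t\in X$, in decreasing order.
\end{defn}

Since $w_I$ depends only on $I\cap N(w)$, the product $x_{N(w)}$
telescopes:
\begin{equation}\label{eq:tele}
x_{N(w)}=w_T\,w_\emptyset^{-1}=\lift{w}\,\lift{w^{-1}}.
\end{equation}
For finite $W$ and the squares of the dual generators, this
factorization is due to Defant and Williams \cite{DW26}.  The next
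lemma is a form of Salvetti's presentation \cite{Sa87}.

\begin{lem}\label{lem:vertex}
The elements $y_w=\lift{w}\lift{w^{-1}}$ generate $P$.  Defining
relations are $y_1=1$ and $y_uy_b^{-1}y_{u'}=y_e$, where $u$ and $u'$
are opposite vertices of a polygon with bottom $b$ and top $e$.
\end{lem}

\begin{proof}
The group $P$ is the fundamental group of the $W$-cover of the
presentation complex of the Artin group.  This cover has vertex set $W$
and an oriented edge from $w$ to $ws$ for each $w$ and $s$.  For each
vertex $u$ of each polygon it has a $2$-cell equating the two oriented
paths from $u$ to $u'$.

The ascending edges and the cells with $u=b$ form a simply connected
subcomplex containing every vertex, so we collapse it.  The descending
edges remain as generators.  Any two reduced words for $w$ differ by
braid moves, so the cells with $u=e$ say exactly that the product along
a descending path from $w$ to $1$ depends only on $w$.  This product is
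$y_w$, and a descending edge from $ws$ to $w$ is $y_{ws}y_w^{-1}$.
Each remaining cell equates the path through $b$ with the path through
$e$, and so reads $y_uy_b^{-1}=y_ey_{u'}^{-1}$.
\end{proof}

\begin{thm}[Polygon presentation]\label{thm:polygon}
For every Coxeter system, $P$ is generated by the $x_t$, $t\in T$, with
defining relations
\[
x_{N(u)}\,x_{N(b)}^{-1}\,x_{N(u')}=x_{N(e)},
\]
where $u$ and $u'$ are opposite vertices of a polygon with bottom $b$
and top $e$.
\end{thm}

\begin{proof}
Let $G$ be the group with this presentation.  By \eqref{eq:tele} and
Lemma~\ref{lem:vertex} there are homomorphisms $f\colon G\to P$ and
$g\colon P\to G$ with $f(x_t)=x_t$ and $g(y_w)=x_{N(w)}$, and $fg$ is
the identity.  If $N(ws)=N(w)\sqcup\{t\}$, then the word $x_{N(ws)}$
contains $x_t$ once and its other letters are indexed by $N(w)$.
Induction on the length of $w$ shows that each $x_t$ is in the image of
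$g$.  So $g$ is onto, and $f$ is an isomorphism.
\end{proof}

When $W$ is finite, \eqref{eq:tele} shows that $x_T$ is the full twist
$\Delta^2$, where $\Delta=\lift{w_0}$, and the relations can be made
positive.  Relations of the following shape were found by Yoshinaga
\cite[Theorem~6.5]{Yo12} for real line arrangements, with generators
ordered along a generic straight line.  The next theorem is the
counterpart of his for an arbitrary reduced word for $w_0$, with a
different proof.

\begin{thm}[Shuffle presentation]\label{thm:shuffle}
If $W$ is finite, then
\[
P\cong\bigl\langle\,x_t\ (t\in T)\ \bigm|\
x_{N(w)}\,x_{T\setminus N(w)}=x_T\ \text{ for all }w\in W\,\bigr\rangle .
\]
\end{thm}

\begin{proof}
The relations hold in $P$.  Indeed $T\setminus N(w)=N(ww_0)$, and
\[
y_wy_{ww_0}=\lift{w}\,\Delta\,\lift{w_0w^{-1}}
=\lift{w}\,\lift{w^{-1}w_0}\,\Delta=\Delta^2.
\]
It remains to derive the polygon relations from them.

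Suppose that $Y$ and $X=X_1\sqcup X_2$ are disjoint subsets of $T$, and
that every element of $X_1$ is greater than every element of $X_2$.
Cutting each word at a point between $X_1$ and $X_2$ shows that
\begin{equation}\label{eq:free}
x_{Y\cup X_1}\,x_Y^{-1}\,x_{Y\cup X_2}=x_{Y\cup X}
\quad\text{in the free group.}
\end{equation}
For a polygon, take $Y=N(b)$ and $Y\cup X=N(e)$.  By monotonicity,
$N(u)$ and $N(u')$ are $Y\cup X_1$ and $Y\cup X_2$, in some order, for
such a splitting of $X$.  One order gives \eqref{eq:free}.  For the
other, put $z=x_T$ and $Y'=T\setminus(Y\cup X)$.  The shuffle relations,
and \eqref{eq:free} with $Y'$ in place of $Y$, give
\[
x_{Y\cup X_2}\,x_Y^{-1}\,x_{Y\cup X_1}
=z\,x_{Y'\cup X_1}^{-1}\,x_{Y'\cup X}\,x_{Y'\cup X_2}^{-1}
=z\,x_{Y'}^{-1}=x_{Y\cup X}.\qedhere
\]
\end{proof}

\begin{cor}[Williams's conjecture]\label{cor:williams}
Let $W$ be finite and let $c$ be a standard Coxeter element.  Then $P$
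is presented by the squares of the $c$-dual generators, subject to the
equality of all reduced words in them for the full twist.
\end{cor}

\begin{proof}
Order $T$ by the $c$-sorting word $s_1\cdots s_{|T|}$ for $w_0$.  The
dual generators are the elements
$(\bs_1\cdots\bs_{i-1})\bs_i(\bs_1\cdots\bs_{i-1})^{-1}$; see
\cite{Be03,DiGob17} and \cite[\S3]{DW26}.  By \eqref{eq:conj} their
squares are the $x_t$.  Any word in the $x_t$ for $\Delta^2$ has length
at least $|T|$, by exponent sums.  So both sides of each shuffle
relation are reduced words for $\Delta^2$.  The stated relations
therefore hold in $P$ and include a defining set.
\end{proof}

In words: write the full twist as a row of letters, one for each
reflection.  Moving the letters of an inversion set to the front does
not change the product, and nothing else needs to be known.

\section{Swings}\label{sec:swings}

From now on $W$ is a finite reflection group.  We regard roots as
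linear forms, and we identify $P$ with the fundamental group of the
complement $M$ of the complexified reflecting hyperplanes \cite{Br71}.
The full twist at a basepoint $p$ is the loop $e^{i\theta}p$,
$0\le\theta\le 2\pi$.  We first describe the $x_t$ as motions,
following Bessis \cite[\S3]{Be03}.

\begin{defn}[Straight loops]
Call $p\in M$ \emph{generic} if $\alpha(p)/\beta(p)\notin\R$ whenever
the roots $\alpha$ and $\beta$ are neither proportional nor orthogonal.
Let $t$ be a reflection with root $\alpha$.  Along the segment from $p$
to $(p+tp)/2$, the value of a root $\beta$ changes by real multiples of
$\alpha(p)$, and it is constant if $\beta\perp\alpha$.  So the segment
meets no hyperplane but that of $t$.  The \emph{straight loop} of $t$
follows the segment almost to its end, circles the hyperplane
positively, and returns.

After multiplying $p$ by a scalar, we take the chamber containing
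$\operatorname{Re}p$ to be fundamental.  As $\theta$ runs from $0$ to
$\pi$, the point $\operatorname{Re}(e^{i\theta}p)$ crosses each
hyperplane once, and hyperplanes crossed simultaneously are orthogonal.
Breaking ties arbitrarily gives a reduced word for $w_0$.  The
resulting order on $T$ is the \emph{phase order}.
\end{defn}

\begin{lem}\label{lem:straight}
For the phase order of a generic point, $x_t$ is the straight loop of
$t$.
\end{lem}

\begin{proof}
Along $e^{i\theta}p$ the value of every root turns counterclockwise.
Up to the moment $\theta_t$ when the real part reaches the hyperplane
of $t$, this path therefore represents the positive prefix $u_I$ in
\eqref{eq:conj}.  The segment of the straight loop based at
$e^{i\theta_t}p$ has constant real part, so that loop is the standard
loop $\bs^2$ around this wall.  Multiplication by $e^{i\theta}$,
$0\le\theta\le\theta_t$, is a homotopy through straight loops, and the
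claim follows.
\end{proof}

If $X$ is a parabolic subgroup, with reflection set $T_X$, then
orthogonal projection to the span of its roots induces a homomorphism
$\pi_X\colon P\to P(X)$.  It sends $x_t$ to the corresponding straight
loop if $t\in T_X$, and to $1$ otherwise.

Now let $W$ be irreducible.  Let $c=c_+c_-$ be a bipartite Coxeter
element, and let $p$ be an eigenvector of $c$ in the complexified
Coxeter plane, with real part in the fundamental chamber.  It is
generic, and we choose it so that its phase order is that of the word
$c_+c_-c_+\cdots$ \cite{St59}.  Thus the $x_t$ are the squares of the
dual generators.

\begin{defn}[Noncrossing subgroups]
A \emph{noncrossing subgroup} is the parabolic subgroup generated by
the reflections below some element of the interval $[1,c]$ in absolute
order.  We use these standard facts \cite{St59,Be03,BrWa08}.
\begin{enumerate}
\item[(N1)] The noncrossing subgroups are $W$ and the intersections of
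the subgroups $c^kW_{\Sigma\setminus s}c^{-k}$.  Each reflection
generates one.
\item[(N2)] The irreducible components of a noncrossing subgroup $Q$
are noncrossing, and the noncrossing subgroups of $Q$ are the products
of those of its components.  The noncrossing subgroups inside a
standard parabolic subgroup $W_J$ are those defined by its own
bipartite Coxeter element.
\item[(N3)] If $U\subset Q$ are noncrossing and their ranks differ by
two, then the number of noncrossing subgroups strictly between them is
the number of reflections in some rank two parabolic subgroup.
\end{enumerate}
\end{defn}

The following lemma replaces the convex subdiscs of \cite{MM09}.  All
half-planes are bounded by lines through $0$.

\begin{lem}[Convexity]\label{lem:convex}
Let $V$ be a maximal proper noncrossing subgroup.  The roots on one
side of the hyperplane spanned by the roots of $V$ have their values at
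$p$ in an open half-plane of $\C$.  Consequently, for every noncrossing
$U$, the convex hull of the orbit $Up$ meets only hyperplanes of $U$.
\end{lem}

\begin{proof}
If $V=W_{\Sigma\setminus s}$, the roots on one side are all positive or
all negative, so their values at $p$ have real parts of one sign.
Conjugating by $c^k$ only multiplies $p$ by a scalar.  This proves the
first statement.  If $\beta$ is not a root of $U$, choose
$V\supset U$ by (N1) so that $\beta$ is not a root of $V$.  The orbit
$U\beta$ stays on one side, so $\beta(Up)$ lies in an open half-plane.
\end{proof}

Let $p'$ be the barycenter of $Up$, and let $\Omega$ be a thin convex
neighborhood of the hull of $Up$ in the affine space through $p'$
spanned over $\C$ by the roots of $U$.  Then $\Omega\cap M$ is homotopy
equivalent to the hyperplane complement of $U$.  The resulting map
$P(U)\to P$ is split by $\pi_U$ and preserves straight loops.  Its
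image is therefore $P_U=\langle x_t:t\in T_U\rangle\cong P(U)$.

\begin{defn}[Convex swings]
The \emph{convex swing} $S_U$ is the full twist of $P_U$.  It is
central in $P_U$, it equals $x_{T_U}$, and it is the product of the
swings of the components of $U$.  We write $S_t$ for
$S_{\langle t\rangle}=x_t$.
\end{defn}

\begin{defn}[Swing relations]\label{def:relations}
Take one generator $S_U$ for each nontrivial irreducible noncrossing
subgroup $U$.  For other $U$, let $S_U$ abbreviate the product over the
components.
\begin{enumerate}
\item The \emph{disjointness relations} are $S_US_V=S_VS_U$, where
$U\subset V$, or $U$ and $V$ are components of one noncrossing
subgroup.
\item A \emph{lantern} is a pair $U\subset Q$ of noncrossing subgroups
whose ranks differ by two, such that all the parabolic subgroups
$V_1,\dots,V_m$ strictly between them are noncrossing.  Its
\emph{lantern relations} are
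\[
S_QS_U^{-1}=(S_{V_1}S_U^{-1})\cdots(S_{V_m}S_U^{-1}),
\]
for each ordering of the $V_i$ that makes this true in $P$.
\item The \emph{factorization relations} equate $S_U$ with the product
of the $S_t$, $t\in T_U$, in decreasing order.
\end{enumerate}
Let $L$ be the group defined by (1) and (2), and $L^+$ the group
defined by (1), (2) and (3).  There are natural surjections
$L\to L^+\to P$.
\end{defn}

In type $A$ the coordinates of $p$ form a regular polygon, and the
generators are the Dehn twists about convex hulls of sets of vertices.
For admissible sets $B,C,D$, the lantern from $B|C|D$ to $BCD$ gives
the relation $S_{BCD}S_BS_CS_D=S_{CB}S_{BD}S_{DC}$.  The theorem of
\cite{MM09} says that, for punctures in convex position, these
relations and the disjointness relations present the pure braid group.

\section{Classical types}\label{sec:classical}

For a noncrossing subgroup $Q$, let $L_Q$ be the subgroup of $L$
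generated by the $S_U$ with $U\subset Q$.  We show by induction that
the surjection $L_Q\to P_Q$ is injective.

\begin{defn}[Blocks]
In type $B$ the coordinates $z_j$ of $p$ and their negatives
$z_{-j}=-z_j$ are the vertices of a regular polygon, labeled
$1,2,\dots,-1,-2,\dots$ in cyclic order.  We call these indices
\emph{outer}.  In type $D$ there is one more coordinate, $z_o=0$.
Write $(i,j)=(-i,-j)$ for the reflection in $z_i=z_j$, and $(j)$ for the
reflection in $z_j=0$.

A \emph{half block} is a set of vertices in an open half-plane, to
which one of $\pm o$ may be added in type $D$.  It determines the
subgroup of type $A$ permuting those coordinates.  The \emph{central
block} on a set $I$ of positive outer indices consists of $\pm I$,
together with $\pm o$ in type $D$.  It determines the subgroup of type
$B$ or $D$ on those coordinates.  We identify blocks with their
subgroups.
\end{defn}

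By \cite{Re97,AtRe04}, every irreducible noncrossing subgroup is a
block.  Moreover, a product of blocks is noncrossing when the convex
hull of each misses the hulls of the others and their negatives.

\begin{lem}\label{lem:base}
The map $L_Q\to P_Q$ is injective when $Q$ has rank at most two, when
$Q$ is a half block, and when $Q$ is a central block on at most two
outer indices.  It is injective for $Q$ if it is so for the components
of $Q$.
\end{lem}

\begin{proof}
The subgroups of $L$ belonging to different components commute, and
$P_Q$ is the corresponding direct product.  This proves the last
statement.  Rank one is clear.  For irreducible $Q$ of rank two, the
lantern $1\subset Q$ gives $S_Q=x_{T_Q}$, and disjointness makes this
element central.  The shuffle relations of $Q$ follow, because they are
cyclic rotations of this word.

A half block is in convex position, so \cite{MM09} applies to it.  The
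only case left is a central block of type $D_3=A_3$.  Its type $A$
coordinates are $(\pm z_i\pm z_j\pm z_o)/2$, with an even number of
minus signs, and they form a parallelogram.  In both descriptions the
only parabolic subgroup that is not noncrossing is
$\langle(i,j),(i,-j)\rangle$, the pair of diagonals.  So \cite{MM09}
applies again.
\end{proof}

For the inductive step, let $Q$ be a central block on $n\ge3$ outer
indices, relabeled $1,\dots,n$.  \emph{Assume that $L_U\cong P_U$ for
all noncrossing $U\subsetneq Q$.}  Let $V$ be the central block on
$1,\dots,n-1$.

\begin{defn}[Forgetting a point]
In type $B$ let $M'$ be the hyperplane complement of $Q$.  In type $D$
remove in addition the hyperplanes $z_j=0$ for $j\ne n$, including
$j=o$.  In that case move the basepoint so that $z_o$ is a small
generic number, on the same side of the line $\R z_n$ as
$z_1,\dots,z_{n-1}$.

Forgetting $z_n$ fibers $M'$ over the type $B$ complement in the
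remaining coordinates.  The fiber is the plane punctured at $\pm z_j$
for $j\neq n$, and at $0$ in type $B$.  Motions in a thin neighborhood
of the hull of these punctures, with $z_n$ at rest, give a splitting
\[
\pi_1(M')=F\rtimes G .
\]
The group $F$ is free on the loops $f_a$, $a\in T_Q\setminus T_V$, in
which $z_n$ travels straight to a puncture, circles it, and returns.
The image of $f_a$ in $P_Q$ is $x_a$.  The product of the $f_a$ in
angular order is the boundary loop $f_\infty$, which is fixed by $G$.

The basepoint of the base space is generic.  By
Lemma~\ref{lem:straight} and Theorem~\ref{thm:shuffle}, the group $G$
is generated by its straight loops, and its full twist $Z$ is a product
in which each of them occurs once.  They are the $x_b$, $b\in T_V$,
and in type $D$ also loops $d_j$ around the added hyperplanes.  Each
acts on $F$ by a homeomorphism supported near the segments along which
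its points move.  The group $P_Q$ is the quotient of $\pi_1(M')$ by the
normal closure of the $d_j$.

Define $\phi\colon F\to L_Q$ by $\phi(f_a)=S_a$, and let $\psi$ be the
composite $G\to P_V\cong L_V$.  Thus $\psi(x_b)=S_b$, $\psi(d_j)=1$ and
$\psi(Z)=S_V$.
\end{defn}

\begin{lem}\label{lem:lantern}
The equation $S_Q=S_V\,\phi(f_\infty)$ holds in $L$.
\end{lem}

\begin{proof}
Rotating all the points amounts to rotating the inner ones and carrying
$z_n$ around them.  So the full twist of $M'$ is $Zf_\infty$, and the
equation holds in $P$.

Let $U$ be the half block $\{1,\dots,n-1\}$, with $o$ added in type
$D$.  On its fixed space these coordinates have a common value $a$.
The hyperplanes of $Q$ restrict there to $a=0$, to $z_n=\pm a$, and in
type $B$ to $z_n=0$.  The parabolic subgroups strictly between $U$ and
$Q$ are therefore $V$, the half blocks $V_\pm=\pm U\cup\{n\}$, and in
type $B$ the group $V_0=U\times\langle(n)\rangle$.  All are
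noncrossing, so $U\subset Q$ is a lantern.

Seen from $z_n$, the punctures occur in three consecutive groups: those
of $U$, then $0$ in type $B$, then those of $-U$.  In $P$, the element
$S_{V_\pm}S_U^{-1}$ carries $z_n$ around the block $\pm U$, so it is the
product of the $x_a$ in that group.  Also $S_{V_0}S_U^{-1}=x_{(n)}$.
By induction these equations hold in $L$.  Hence $\phi(f_\infty)$ is
the product of these two or three elements in a suitable order, and it
commutes with $S_U$.  The desired equation is now a lantern relation
for $U\subset Q$, multiplied by $S_U$.
\end{proof}

\begin{lem}\label{lem:equivariant}
For all $g\in G$ and $f\in F$,
\begin{equation}\label{eq:equiv}
\psi(g)\,\phi(f)\,\psi(g)^{-1}=\phi(gfg^{-1}).
\end{equation}
\end{lem}

\begin{proof}
Call $g$ \emph{good} if \eqref{eq:equiv} holds for all $f$.  The good
elements form a subgroup.  By Lemma~\ref{lem:lantern} and disjointness,
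$\phi(f_\infty)=S_V^{-1}S_Q$ commutes with $L_V$, so \eqref{eq:equiv}
always holds for $f=f_\infty$.  This has two consequences.
\begin{enumerate}
\item[(i)] If \eqref{eq:equiv} holds for $g$ and all but one of the
$f_a$, then $g$ is good.  Indeed, those $f_a$ and $f_\infty$ generate
$F$.
\item[(ii)] If all but one of the straight loops of $G$ are good, then
all are.  Indeed, $Z$ is good: it acts on $F$ as conjugation by
$f_\infty^{-1}$, and $S_V=S_Q\phi(f_\infty)^{-1}$ with $S_Q$ central in
$L_Q$.
\end{enumerate}

For a noncrossing $U\subsetneq Q$, put
$F_U=\langle f_a:a\in T_U\setminus T_V\rangle$.  Suppose that
$\psi(g)\in L_U$ and that both $f_a$ and $gf_ag^{-1}$ lie in $F_U$.
Then the two sides of \eqref{eq:equiv} for $f=f_a$ lie in $L_U$ and
agree in $P$, so they are equal by induction.  For a straight loop $g$,
this applies in three situations.
\begin{enumerate}
\item[(a)] The outer indices of $g$ and $a$, taken without signs, form
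a proper subset $I$ of $\{1,\dots,n\}$.  Take $U$ to be the central
block on $I$.  The fundamental group of a thin punctured neighborhood
of its hull is $F_U$, and $g$ is supported in that neighborhood.
\item[(b)] We have $g=x_{(i,j)}$ and $a=(n,l)$, with $n,l,i,j$ in one
half block $U$ of outer vertices.  Then $g$ preserves a neighborhood of
the hull of $U$, since the twist about the opposite chord is supported
away from it.
\item[(c)] One of $g$ and $a$ belongs to a central block on one outer
index, and the other to a chord missing the hull of that block.  Then
$g$ fixes $f_a$, and we take $U$ to be the product of the two blocks.
\end{enumerate}

If $n\ge5$, then (a) always applies.

If $n=4$, then (a) applies unless $g$ is $x_{(i,j)}$ or $x_{(i,-j)}$
and $a=(4,\pm l)$, where $\{i,j,l\}=\{1,2,3\}$.  Up to sign, the chord
of $g$ lies in one of the half blocks
\[
\{1,2,3,4\},\qquad\{2,3,4,-1\},\qquad\{3,4,-1,-2\}.
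\]
That block also contains $l$ or $-l$.  So (b) covers one of the two
values of $a$, and $g$ is good by (i).

Let $n=3$.  The loop $d_o$ is good by (a).  If the only outer index of
$g$ is $1$, then (a) applies unless $a=(3,\pm2)$, and (c) applies to
$a=(3,2)$.  If its only outer index is $2$, then (a) applies unless
$a=(3,\pm1)$, and (c) applies to $a=(3,-1)$.  In both cases $g$ is good
by (i).  If $g=x_{(1,2)}$, then (b) applies to every $a=(3,l)$ with $l$
outer, using $\{1,2,3\}$ or $\{3,-1,-2\}$, and (c) applies to the other
$a$.  The only straight loop left is $x_{(1,-2)}$, which is good by
(ii).
\end{proof}

\begin{thm}[Swing presentation]\label{thm:classical}
If $W$ has type $A_n$, $B_n$, $D_n$ or $I_2(m)$, then $P$ is generated
by the convex swings, and the disjointness and lantern relations are
defining relations.
\end{thm}

\begin{proof}
Type $A$ is the theorem of \cite{MM09}, and $I_2(m)$ is covered by
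Lemma~\ref{lem:base}.  In types $B$ and $D$, that lemma leaves only the
inductive step set up above.  By Lemma~\ref{lem:equivariant}, $\phi$
and $\psi$ combine to a homomorphism $F\rtimes G\to L_Q$.  It kills the
$d_j$, so it induces $\Theta\colon P_Q\to L_Q$ with $\Theta(x_t)=S_t$.
The composite of $\Theta$ with $L_Q\to P_Q$ is the identity.  The image
of $\Theta$ contains $L_U$ for every $U\subsetneq Q$ by induction, and
it contains $S_Q$ by Lemma~\ref{lem:lantern}.  So $\Theta$ is onto, and
$L_Q\cong P_Q$.
\end{proof}

The proof uses only the lanterns of type $A$, those of the form
$1\subset Q$, and the one in Lemma~\ref{lem:lantern} for each central
block.

\section{Exceptional types}\label{sec:exceptional}

Let $W$ have type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$.  We
construct a nilpotent quotient of $L^+$ that does not factor through
$P$.  Let $W_0$ be the standard parabolic subgroup of type $E_6$, $F_4$
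or $H_3$, according to the letter of $W$, and let $c_0$ be its
bipartite Coxeter element.

\begin{defn}[An orbit of roots]
Let $\beta_0$ be the simple root in the first row of the table below.
Replacing $c_0$ by its inverse if necessary, assume that the factor of
$c_0$ containing the reflection in $\beta_0$ acts second.  Put
$\beta_k=c_0^k\beta_0$.  Direct calculation gives these coordinates in
the simple roots.
\[
\begin{array}{c|ccc}
 &E_6&F_4&H_3\\ \hline
\beta_0&(0,0,1,0,0;0)&(0,1,0,0)&(1,0,0)\\
\beta_1&(1,1,2,1,1;1)&(1,2,2,2)&(\tau,\tau,\tau)\\
\beta_2&(1,2,3,2,1;1)&(1,3,4,2)&(\tau^2,\tau^2,1)\\
\beta_3&(1,2,3,2,1;2)&(2,3,4,2)&(\tau,\tau^2,\tau)\\
\beta_4&(1,2,2,2,1;1)&(1,2,4,2)&(1,\tau,0)\\
\beta_5&(0,1,1,1,0;1)&(1,1,2,0)&-\beta_0
\end{array}
\]
In $E_6$ the last coordinate belongs to the short arm.  In $F_4$ the
first two simple roots are long.  In $H_3$ the first bond is labeled
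$5$, and $\tau$ is the golden ratio.  Put $q=6$ for $E_6$ and $F_4$,
and $q=5$ for $H_3$, so that $\beta_{k+q}=-\beta_k$.  Let $r_k$, for
$k\in\Z/q$, be the reflection in $\beta_k$.
\end{defn}

\begin{lem}\label{lem:orbit}
The reflections $r_k$ have the following properties.
\begin{enumerate}
\item A noncrossing subgroup not containing $W_0$ contains at most two
of them, and if it contains two, they are consecutive.
\item The rank two parabolic subgroup containing $r_0$ and $r_3$
contains no other $r_k$.
\item If $q=6$, then $\{r_0,r_2,r_4\}$ and $\{r_1,r_3,r_5\}$ are the
reflection sets of parabolic subgroups of type $A_2$.
\item If $q=6$, the cyclic order induced by $\prec$ is
$r_0,\dots,r_5$ or its reverse.
\end{enumerate}
\end{lem}

\begin{proof}
By (N1) and (N2), a subgroup as in (1) meets $W_0$ inside the conjugate
by some $c_0^k$ of a proper standard parabolic subgroup of $W_0$.  If
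it contains $r_j$, then $\beta_{j-k}$ has a zero coordinate, which
forces $j-k\equiv0$ or $-1\pmod q$.  Statement (2) is read from the
table.  So is (3), since $\beta_2=\beta_0+\beta_4$ and
$\beta_3=\beta_1+\beta_5$.

For (4), the coefficient of $\beta_0$ is positive in each of
$\beta_0,\dots,\beta_5$.  Applying $c_0^k$, we see that
$\beta_k,\dots,\beta_{k+5}$ lie on one side of the hyperplane spanned
by the roots of a maximal proper noncrossing subgroup of $W_0$.  By (N1)
this subgroup is $V\cap W_0$ for a maximal proper noncrossing subgroup
$V$ of $W$.  Lemma~\ref{lem:convex} shows that
$\beta_k(p),\dots,\beta_{k+5}(p)$ lie in an open half-plane.

Use this for both $k$ and $k+1$, and recall that
$\beta_{k+6}=-\beta_k$.  It follows that the five numbers
$\beta_j(p)/\beta_k(p)$, $k<j<k+6$, have nonzero imaginary parts of one
sign.  This sign is independent of $k$, because
$\beta_{k+6}/\beta_{k+1}=-\beta_k/\beta_{k+1}$.  So the arguments of
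$\beta_0(p),\dots,\beta_5(p)$ are monotone within an angle less than
$\pi$.
\end{proof}

\begin{defn}[A nilpotent group]
Consider the oriented cycle
\[
0\to2\to5\to3\to0\quad(q=6),\qquad
0\to2\to4\to1\to3\to0\quad(q=5).
\]
Let $H$ be the central extension of $\Z^q$ by an infinite cyclic group
$\langle\zeta\rangle$, with generators $\xi_k$, $k\in\Z/q$, such that
$[\xi_j,\xi_k]=\zeta$ when $j\to k$ is an edge, and such that $\xi_j$
and $\xi_k$ commute when no edge joins $j$ and $k$.  Consecutive
generators commute.  The product of all the $\xi_k$, in any order, is
central, since each vertex has as many incoming as outgoing edges.

For a noncrossing subgroup $U$, let $\chi(S_U)$ be the product of the
$\xi_k$ with $r_k\in U$, in decreasing order for $\prec$.
\end{defn}

\begin{lem}\label{lem:chi}
The assignment $\chi$ defines a homomorphism $L^+\to H$.
\end{lem}

\begin{proof}
If $U\supset W_0$, then $\chi(S_U)$ is a fixed central element
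$\sigma$, and one component of $U$ contains all the $r_k$.  Otherwise
the $\xi_k$ with $r_k\in U$ commute, by Lemma~\ref{lem:orbit}(1).  So
$\chi$ is compatible with products over components, and it respects the
disjointness and factorization relations.

Consider a lantern $U\subset Q$.  The sets $T_{V_i}\setminus T_U$
partition $T_Q\setminus T_U$.  If $Q\not\supset W_0$, the two sides of
the relation are sent to products of the same commuting elements.  If
some $V_i$ contains $W_0$, then $\chi(S_{V_i})=\chi(S_Q)$ and the other
factors are sent to $1$.  So suppose that $Q\supset W_0$ and that no
$V_i$ contains $W_0$.

\emph{This cannot happen in type $H$.}  There $m\le5$ by (N3).  If $Q$
has type $H_3$, then $m=6$, since each reflection lies in six rank two
parabolic subgroups.  If $Q$ has type $H_4$, then
\[
\sum_i|T_{V_i}|=60+(m-1)|T_U|,\qquad |T_U|\ge2,
\]
and each $|T_{V_i}|$ is $15$ or at most $6$.  For $m\le4$ the left side
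is at most $60$, which is too small.  For $m=5$ it is $75$ or at most
$66$, whereas the right side is even and at least $68$.

\emph{In types $E$ and $F$} we have $q=6$ and $m\le4$.  No $r_k$ lies
in $U$, since otherwise some $V_i$ would contain both $r_k$ and
$r_{k+2}$.  The $V_i$ therefore divide $\Z/6$ into at most four
classes, each a singleton or a consecutive pair.  We must show that the
product of the $\xi_k$ in the lantern order is $\sigma$.

Let $X$ be one of the subgroups in Lemma~\ref{lem:orbit}(3), and apply
$\pi_X$ to the lantern relation, which is true in $P$.  The result says
that the three straight loops of $X$, in the lantern order, multiply to
the full twist.  As $P(X)$ is not abelian, this holds for only one of
their two cyclic orders.  So the lantern order agrees cyclically with
decreasing phase order on $\{0,2,4\}$ and on $\{1,3,5\}$.

By Lemma~\ref{lem:orbit}(4), we may number the indices so that
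decreasing phase order is cyclically $0,1,\dots,5$.  At least two of
the classes are pairs.  After shifting the indices, two such pairs are
$\{0,1\},\{2,3\}$ or $\{0,1\},\{3,4\}$.  In the first case the cyclic
order of the factors must be $\{0,1\}$, then $\{2,3\}$, then $4$ and $5$
in some order.  In the second it must be $\{0,1\},2,\{3,4\},5$.  Since
consecutive generators commute and $\sigma$ is central, the product is
$\sigma$ in both cases.
\end{proof}

\begin{thm}[Failure of the swing presentation]\label{thm:exceptional}
If $W$ has type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$, then
$L^+\to P$ is not injective.  Thus, for irreducible finite $W$, the
following are equivalent:
\begin{enumerate}
\item the disjointness and lantern relations present $P$;
\item the disjointness, lantern and factorization relations present
$P$;
\item $W$ has type $A_n$, $B_n$, $D_n$ or $I_2(m)$.
\end{enumerate}
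\end{thm}

\begin{proof}
If the map were injective, Lemma~\ref{lem:chi} would give a
homomorphism $P\to H$ sending $x_{r_k}$ to $\xi_k$ and every other
$x_t$ to $1$.  Let $X$ be the rank two parabolic subgroup containing
$r_0$ and $r_3$.  Near a generic point of its fixed space, the
arrangement is that of $X$.  The local full twist there is a product of
one meridian for each $t\in T_X$, and it commutes with each of these
meridians.

A meridian for $t$ is conjugate to $x_t$, and conjugate elements of $H$
agree modulo the center.  By Lemma~\ref{lem:orbit}(2), it follows that
$\xi_0$ commutes with $\xi_0\xi_3$.  But $[\xi_3,\xi_0]=\zeta\neq1$.
This contradiction proves the first statement, and
Theorem~\ref{thm:classical} gives the equivalence.
\end{proof}

\section{Final comments}

\subsection{Which factorizations?}
The relations in \cite[\S5.2]{MM09} are described informally, and
Definition~\ref{def:relations} is our way of making them precise.  If
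every positive factorization of the full twist into the $x_t$ is
admitted, Theorem~\ref{thm:shuffle} confirms the prediction in all
finite types.  If the factorizations must follow the convex order,
Theorem~\ref{thm:exceptional} says exactly when it holds.

The failure cannot be repaired in lower rank.  For $E_6$, $F_4$ and
$H_3$, the map $\chi$ sends the swings in each proper noncrossing
subgroup $U$ to commuting elements, according to their classes in the
free abelian group $H_1(P_U)$.  It therefore survives the addition of
every relation that holds in such a group $P_U$.

\subsection{Other words for the full twist}
Theorem~\ref{thm:shuffle} shows that the shuffles are enough, but it
does not list all reduced words for the full twist.  It is conjectured
in \cite{DSW25} that these are the EL-shelling orders of the
noncrossing partition lattice, and one inclusion is proved in
\cite{DW26}.  We have not addressed the other.

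\end{document}
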